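\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{indmatch}
\DeclareMathOperator{\cochord}{cochord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\begin{document}

\title[Regularity admits no combinatorial approximation]{Castelnuovo--Mumford regularity admits no combinatorial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is PSPACE-hard, under quasi-polynomial reductions, to approximate the regularity of a square-free monomial ideal within any constant factor. Hence no invariant of matching or covering type stays within a constant factor of regularity, unless $\mathrm{NEXP}=\mathrm{EXPSPACE}$. For edge ideals of graphs we show that the exact value is PSPACE-complete, even for bipartite graphs of maximum degree three and bounded bandwidth.
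\end{abstract}

\maketitle

\section{Introduction and background}

Let $\cH$ be a hypergraph, and let $R$ be the polynomial ring over a field $k$ with one variable for each vertex. The \emph{edge ideal} $I(\cH)$ is generated by the monomials $\prod_{v\in e}x_v$, as $e$ runs over the edges. Every proper square-free monomial ideal arises in this way.

A central problem about these ideals is to read their Castelnuovo--Mumford regularity from the combinatorics of $\cH$; see the survey \cite{Ha}. For a graph $G$, Katzman \cite{Katzman} and Woodroofe \cite{Woodroofe} proved respectively the two inequalities
\begin{equation}\label{eq:bounds}
\im G\le \reg (R/I(G))\le \cochord G,
\end{equation}
where $\im G$ is the induced matching number and $\cochord G$ is the co-chordal cover number. The bounds agree on weakly chordal graphs and on well-covered bipartite graphs \cite{Woodroofe}. Bounds of a similar kind for hypergraphs are given in \cite{HVT,HW}. None of these bounds is exact in general, but one may hope that a better notion of matching or of covering would determine regularity, or at least its order of magnitude.

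We show that this hope fails, under standard assumptions from complexity theory. \emph{Quasi-polynomial} means bounded by $2^{(\log n)^{O(1)}}$, where $n$ is the length of the input. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $C>1$, and let $L$ be a language in $\PSPACE$. There is a quasi-polynomial time algorithm that takes a word $w$ to a hypergraph $\cH$, given by its list of edges, and a positive integer $r$, such that over every field
\[
\reg(R/I(\cH))\ge r\ \text{ if } w\in L,\qquad \reg(R/I(\cH))<r/C\ \text{ if } w\notin L.
\]
The same statement holds for projective dimension in place of regularity.
\end{thm}

Call $f(\cH)$ an \emph{optimization invariant} if it is the maximum, or the minimum, of a polynomial-time computable integer over a family of structures that have polynomial size and can be recognized in polynomial time. Matching numbers, induced matching numbers, domination numbers and the co-chordal cover number are examples. We do not ask that $f$ itself be easy to compute.

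\begin{cor}\label{cor:main}
Suppose that $\mathrm{NEXP}\ne\mathrm{EXPSPACE}$, and fix a field. There is no optimization invariant $f$ and constant $C$ such that
$f(\cH)/C\le\reg(R/I(\cH))\le Cf(\cH)$ for all hypergraphs $\cH$.
\end{cor}

The hypergraphs of Theorem \ref{thm:main} have large edges, and we do not know whether the theorem holds for graphs. For graphs we settle the complexity of the exact value.

\begin{thm}\label{thm:graphs}
Over any fixed field, deciding whether $\reg(R/I(G))\ge r$ is $\PSPACE$-complete. This remains true under either of the following restrictions.
\begin{enumerate}
\item $G$ is given with an induced matching of size $r-1$ and a co-chordal cover of size $r$.
\item $G$ is bipartite, has maximum degree at most three, and has bandwidth at most an absolute constant.
\end{enumerate}
\end{thm}

Thus the problem is as hard as possible as soon as the bounds in (\ref{eq:bounds}) differ by one. The proof also gives an unconditional result (Corollary \ref{cor:periodic}): there is a family of graphs $G_n$, made by repeating one pattern along a line, whose regularity is $an+b+1$ for large prime $n$ and $an+b$ for large composite $n$.

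\medskip

Woodroofe \cite{Woodroofe} showed that computing regularity is NP-hard. His reduction, combined with the hardness of approximating the independence number \cite{Zuckerman}, excludes approximation by a \emph{minimum}, unless $\mathrm{NP}=\mathrm{coNP}$. It places no restriction on invariants defined by a maximum, since regularity equals the induced matching number on all of his instances.

The closest earlier work concerns the homology of a single complex. Deciding whether the clique complex of a graph has homology in a given degree is NP-hard \cite{AS} and $\mathrm{QMA}_1$-hard \cite{CK}, and Rudolph \cite{Rudolph} showed that it is $\PSPACE$-complete in characteristic zero. Regularity is a maximum over all induced subcomplexes, so a reduction must also control what happens when vertices are deleted. For Theorem \ref{thm:main} it must survive the deletion of an arbitrary constant fraction of them.

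For this we use error-correcting codes. The idea of holding consecutive states of a computation in separate codewords comes from work of Hirahara and Ohsaka \cite{HO} and of Karthik and Manurangsi \cite{KM} on reconfiguration problems. There the issue is whether two solutions of a constraint system are joined by a path. Here we must control all of the homology, after every small deletion.

\medskip

The paper is organized as follows. In Section \ref{sec:main} we reduce Theorem \ref{thm:main} to a statement about robust acyclicity (Theorem \ref{thm:robust}). Section \ref{sec:lemmas} contains two lemmas that are used in both of our constructions. We prove Theorem \ref{thm:robust} in Section \ref{sec:robust}, and treat graphs in Section \ref{sec:graphs}.

\subsection{Terminology and notation}

A hypergraph $\cH$ is a family of nonempty subsets (\emph{edges}) of a finite set $V$. Its \emph{rank} is the largest size of an edge. The independence complex $\Ind\cH$ consists of the subsets of $V$ that contain no edge. We write $\Delta_W$ for the subcomplex of $\Delta$ induced on $W$.

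It is convenient to grade chains by cardinality, so we put $\HH_i(\Delta)=\tilde H_{i-1}(\Delta;k)$. A complex is \emph{acyclic} if all of these groups vanish. In particular $\{\emptyset\}$ is not acyclic. For $\Delta=\Ind\cH$, Hochster's formula \cite{MS} gives
\begin{equation}\label{eq:hochster}
\begin{aligned}
\reg(R/I(\cH))&=\max\{\,i:\HH_i(\Delta_W)\ne0,\ W\subseteq V\},\\
\pd(R/I(\cH))&=\max\{\,|W|-i:\HH_i(\Delta_W)\ne0,\ W\subseteq V\}.
\end{aligned}
\end{equation}

A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered consecutively so that adjacent vertices have numbers differing by at most $b$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose that each vertex $v$ of $\cH$ has a positive integer weight $\wt(v)$, and extend $\wt$ additively to sets. Define
\[
\theta(\cH)=\max\left\{\frac{\wt(W)}{\wt(V)}\;:\;(\Ind\cH)_W\text{ is not acyclic}\right\}.
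\]
Most of our work goes into the following statement.

\begin{thm}\label{thm:robust}
Let $\delta=10^{-5}$ and $L\in\PSPACE$. There is a quasi-polynomial time algorithm that takes a word $w$ of length $n$ to a weighted hypergraph $\cH$ of rank $(\log n)^{O(1)}$, such that over every field $\theta(\cH)=1$ if $w\in L$, and $\theta(\cH)<1-\delta$ if $w\notin L$.
\end{thm}

We enlarge this gap by substitution. For each vertex $v$ of $\cH$, let $\cH_v$ be a hypergraph on a set $V_v$, these sets being disjoint. The hypergraph $\cH[\cH_v]$ on $\bigcup V_v$ has as edges all unions $\bigcup_{v\in e}e_v$, where $e\in\cH$ and $e_v\in\cH_v$. The next lemma is known (see Ayzenberg \cite{Ayzenberg}), and we include its short proof.

\begin{lem}\label{lem:substitution}
Let $W\subseteq\bigcup V_v$, and put $W_v=W\cap V_v$ and $U=\{v:W_v\neq\emptyset\}$. As graded vector spaces,
\[
\HH_*\big((\Ind\cH[\cH_v])_W\big)\cong \HH_*\big((\Ind\cH)_U\big)\otimes\bigotimes_{v\in U}\HH_*\big((\Ind\cH_v)_{W_v}\big).
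\]
\end{lem}

\begin{proof}
Begin with $(\Ind\cH)_U$, and substitute for one vertex $v$ at a time. Let $\Delta$ be the current complex, let $D$ and $K$ be the deletion and the link of $v$, and let $A=(\Ind\cH_v)_{W_v}$. The new complex is $(D*A)\cup(K*2^{W_v})$, and the two parts meet in $K*A$. The second part is a cone or is void. By excision and the K\"unneth formula, the new complex has homology
\[
\HH_*(D*A,\,K*A)\cong\HH_*(D,K)\otimes\HH_*(A).
\]
Excising the star of $v$ in the same way gives $\HH_*(D,K)\cong\HH_*(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute a copy of a weighted hypergraph $\cH'$ for every vertex of $\cH$, and give the vertex $(v,v')$ weight $\wt(v)\wt(v')$. By Lemma \ref{lem:substitution}, the result has $\theta=\theta(\cH)\theta(\cH')$. If $\cH$ has rank $d$, the result has at most $|\cH|\,|\cH'|^{d}$ edges, and its rank is at most $d$ times that of $\cH'$.

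Choose a constant $h$ with $2(1-\delta)^h<1/C$, and compose $h$ copies of the hypergraph of Theorem \ref{thm:robust}. In quasi-polynomial time we obtain a weighted hypergraph $\mathcal K$ of polylogarithmic rank and of quasi-polynomial total weight $r$. We have $\theta(\mathcal K)=1$ if $w\in L$, and $\theta(\mathcal K)<1/(2C)$ otherwise.

Now substitute for each vertex $v$ of $\mathcal K$ a single edge on $\wt(v)+1$ vertices. The independence complex of this edge is the boundary of a simplex. It has homology only in $\HH_{\wt(v)}$, and its nonempty proper induced subcomplexes are acyclic. By Lemma \ref{lem:substitution} and (\ref{eq:hochster}), the resulting quotient ring has regularity
\[
\max\{\wt(U)+i:\HH_i((\Ind\mathcal K)_U)\neq0\}.
\]
Since $0\le i\le|U|\le\wt(U)$, this number lies between $r\theta(\mathcal K)$ and $2r\theta(\mathcal K)$, as required.

For projective dimension, substitute instead $\wt(v)+1$ edges of size one, whose independence complex is $\{\emptyset\}$. The number of edges stays quasi-polynomial by the bound on the rank. The projective dimension is the maximum of $\wt(U)+|U|-i$ over the same pairs $(U,i)$, so it obeys the same bounds.
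\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Given $f$ and $C>1$, apply Theorem \ref{thm:main} with the constant $C^2$. Then $w\in L$ if and only if $f(\cH)\ge r/C$. If $f$ is a maximum, this puts $L$ in nondeterministic quasi-polynomial time. If $f$ is a minimum, it does so for the complement of $L$. Since $\PSPACE$ is closed under complements, in either case $\PSPACE\subseteq\mathrm{NTIME}(2^{(\log n)^{O(1)}})$. Padding inputs to exponential length gives $\mathrm{EXPSPACE}\subseteq\mathrm{NEXP}$.
\end{proof}

\section{Two simple lemmas}\label{sec:lemmas}

The first lemma is a version of a familiar argument for independence complexes of bipartite graphs; compare \cite{NR}. We say that a face $S$ of $\Delta$ \emph{blocks} a vertex $y$ if $S\cup\{y\}\notin\Delta$.

\begin{lem}\label{lem:block}
Let $\Delta=\Ind\cH$, and let $Y\subseteq V$ meet each edge in at most one vertex. For any $W\subseteq V$, the homology $\HH_*(\Delta_W)$ is that of the quotient chain complex spanned by the faces $S\subseteq W\setminus Y$ that block every vertex of $W\cap Y$.
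\end{lem}

\begin{proof}
For a face $S\subseteq W\setminus Y$, let $Y(S)$ be the set of vertices of $W\cap Y$ that it does not block. The faces of $\Delta_W$ are exactly the sets $S\cup Y'$ with $Y'\subseteq Y(S)$. Since $Y(S)$ grows as $S$ shrinks, the faces with $Y(S)\ne\emptyset$ span a subcomplex. Filter it by $|S|$. Each graded piece is a direct sum of shifted augmented chain complexes of nonempty simplices. So the subcomplex is acyclic, and we may divide by it.
\end{proof}

Our complexes will see every configuration of a machine, including those that never occur in a proper run. We deal with these by the standard device of a clock, as in \cite{GKMP}.

By a \emph{machine} we mean a deterministic one-tape Turing machine with $n\ge2$ cells. A read-only track holds a word $w$ whose first and last letters are marked, and there is also a work track. The head moves at each step and never leaves the tape. A \emph{configuration on $w$} is an arbitrary choice of state, head position and work track.

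\begin{lem}\label{lem:machine}
Let $L$ be decidable in linear space. There is a machine $M$ such that $w\in L$ if and only if $M$ runs forever from some configuration on $w$.
\end{lem}

\begin{proof}
Take a decider for $L$ that uses only the $n$ input cells, and a constant $B$ such that it stops in fewer than $B^n-1$ steps. The work track of $M$ has room for a configuration of the decider and for an $n$-digit counter in base $B$. The machine works in sweeps, each of which goes to the right end and back regardless of the contents of the work track.

A \emph{reset} sweep writes the initial configuration of the decider and sets the counter to zero. An \emph{ordinary} sweep adds one to the counter and simulates a step of the decider. (It leaves a final configuration unchanged, and its effect on malformed data is irrelevant.) If an ordinary sweep sees the rejecting state, then $M$ halts. A sweep in which the counter overflows is followed by a reset, and any other sweep by an ordinary one.

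From any configuration, $M$ eventually halts or performs a complete reset. After a reset it halts if $w\notin L$, and otherwise repeats the same computation forever.
\end{proof}

By padding, every language in $\PSPACE$ reduces in polynomial time to one that is decidable in linear space. We assume from now on that $L$ has this form, and that $n$ is sufficiently large.

\section{Robust acyclicity}\label{sec:robust}

We now prove Theorem \ref{thm:robust}. The complex we build will compute the homology of a cube relative to a union of star-shaped regions. Each region is a neighborhood of the encoding of one step of $M$. Deleting a small fraction of the vertices will change the regions, but not their nerve.

\subsection{The step map}

We first rewrite $M$ as a map $\varphi$ on bit strings. A string consists of a control word of $O(\log n)$ bits, followed by $n$ blocks of constant length. The control word either names a state and a head position or is invalid, and the zero word is invalid. Every block names a work symbol. The blocks list the work track cyclically, starting at the scanned cell.

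Let $\varphi(u)=0$ if the control word of $u$ is invalid or if $u$ names a halting configuration. Otherwise let $\varphi(u)$ name the next configuration. Each bit of $\varphi(u)$ depends only on the control word and on at most three blocks. Add unused bits, which $\varphi$ sets to zero, so that the length is $2^m$ with $m=O(\log n)$. We index the bits by $\{0,1\}^m$, and call the strings \emph{messages}.

For each index $i$ we can now compute a set $D_i\ni i$ of $O(m)$ indices and the table of a function $\varphi_i$ with $\varphi(u)_i=\varphi_i(u|_{D_i})$. Moreover $\varphi(0)=0$, and by Lemma \ref{lem:machine},
\begin{equation}\label{eq:orbits}
w\notin L\iff\text{every orbit of $\varphi$ reaches }0.
\end{equation}

\subsection{A code}

We use multilinear extensions \cite{BFL}, decoded along curves as in \cite{GS}. Set
\[
\varepsilon=\tfrac1{10},\qquad \eta=\tfrac1{1600},\qquad t=m^2.
\]
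Let $q$ be the least power of two with $q\ge100m^3$, and let $\FF=\FF_q$. This field is unrelated to $k$. Each message $u$ extends to a unique multilinear polynomial $f_u\colon\FF^m\to\FF$.

Let $P=\FF^m\times\FF$ be the set of \emph{positions}. The \emph{codeword} of a multilinear polynomial $f$ is the function
\[
\hat f\colon P\to\{0,1\},\qquad \hat f(z,\lambda)=\Tr(\lambda f(z)),
\]
where $\Tr$ is the trace to $\FF_2$.

Let $J=(\FF^m)^t$. For $j=(c_1,\dots,c_t)\in J$, let $\Gamma_j$ be the family of $q^{2m}$ curves
\[
\gamma(\tau)=z+\tau v+\tau^2c_1+\dots+\tau^{t+1}c_t\qquad(z,v\in\FF^m).
\]
For $E\subseteq P$, put $\mu(E)=|E|/|P|$. Let $\mu_\gamma(E)$ be the fraction of pairs $(\tau,\lambda)\in\FF^\times\times\FF$ with $(\gamma(\tau),\lambda)\in E$.

\begin{lem}\label{lem:code}
The following hold.
\begin{enumerate}
\item For all $j$, $z$ and $E$, the average of $\mu_\gamma(E)$ over the curves $\gamma\in\Gamma_j$ with $\gamma(0)=z$ is $\mu(E)$.
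\item Let $\gamma\in\Gamma_j$, and let $f,g$ be multilinear with $f(\gamma(0))\neq g(\gamma(0))$. Then $\mu_\gamma(\{\hat f\ne\hat g\})\ge1/4$.
\item If $\mu(E)\le\eta$, then for at least half of the $j\in J$ we have $\mu_\gamma(E)\le\varepsilon$ for all $\gamma\in\Gamma_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\tau\ne0$, the point $\gamma(\tau)$ is uniformly distributed as $v$ varies.

(2) The polynomial $(f-g)\circ\gamma$ is nonzero and has degree at most $m(t+1)\le(q-1)/2$. So it is nonzero for at least half of the $\tau\in\FF^\times$. For each such $\tau$, the codewords differ for half of the $\lambda$.

(3) Let $Z$ be the set of points $x\in\FF^m$ such that $(x,\lambda)\in E$ for more than an $\varepsilon/2$ fraction of the $\lambda$. Then $Z$ has density at most $2\eta/\varepsilon$. Fix $z$ and $v$, choose $j$ at random, and let $K$ count the $\tau\in\FF^\times$ with $\gamma(\tau)\in Z$. By interpolation, any $t$ of these points $\gamma(\tau)$ are independent and uniform. Therefore
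\[
\mathbb E\big[K(K-1)\cdots(K-t+1)\big]\le\big(2\eta(q-1)/\varepsilon\big)^t.
\]
If $\mu_\gamma(E)>\varepsilon$, then $K>\varepsilon(q-1)/2$. As $t\le\varepsilon(q-1)/4$, the product in brackets is then at least $(\varepsilon(q-1)/4)^t$. By Markov's inequality this has probability at most $(8\eta/\varepsilon^2)^t=2^{-t}$. Summing over $z$ and $v$ gives $q^{2m}2^{-t}$, which is at most $1/2$ for large $m$.
\end{proof}

Parts (1) and (3) let us recognize small sets by a condition of the form ``for some $j$, for all $\gamma\in\Gamma_j$.'' This is the pattern of Ajtai's circuits for approximate counting \cite{Ajtai}.

\subsection{The hypergraph}

We use three \emph{memories}, indexed by $a\in\ZZ/3$, each with room for one codeword. The vertices of $\cH$ are:
\begin{itemize}
\item two \emph{literals} $x_{a,p}^0,x_{a,p}^1$ and a \emph{guard} $b_{a,p}$ for each $a\in\ZZ/3$ and $p\in P$, all of weight $|J|$;
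\item a \emph{selector} $y_{a,j}$ for each $a\in\ZZ/3$ and $j\in J$, of weight $3|P|$.
\end{itemize}
The total weight is $18|P||J|$.

For a set $S$ of literals and a multilinear $f$, let
\[
\Err_a(S,f)=\{p\in P: x_{a,p}^{\beta}\in S\text{ for the bit }\beta\ne\hat f(p)\}.
\]
Thus a position at which $S$ has both literals is always an error, and one at which it has neither is never an error. We say that $(f,g)$ \emph{fits $S$ along $\gamma$ at $a$} if
\[
\mu_\gamma(\Err_a(S,f))\le\varepsilon\quad\text{and}\quad\mu_\gamma(\Err_{a+1}(S,g))\le\varepsilon.
\]
We say that $S$ is \emph{$(a,j)$-close} to a message $u$ if $(f_u,f_{\varphi(u)})$ fits $S$ along every $\gamma\in\Gamma_j$ at $a$.

Closeness can be checked locally. A \emph{test} for the selector $y_{a,j}$ consists of a set $\mathcal C$ of at most $q+1$ curves from $\Gamma_j$ and an index $i\in\{0,1\}^m$. A \emph{witness} for $S$ in this test is a pair $(f,g)$ of multilinear polynomials such that
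\begin{itemize}
\item $(f,g)$ fits $S$ along every $\gamma\in\mathcal C$ at $a$, and
\item $f$ takes values in $\{0,1\}$ on $D_i$, and $g(i)=\varphi_i(f|_{D_i})$.
\end{itemize}
If there is no witness, then $S$ \emph{fails} the test. Failure is preserved by enlarging $S$. It depends only on the literals of memories $a$ and $a+1$ at the positions $(\gamma(\tau),\lambda)$ with $\gamma\in\mathcal C$. We call these $O(q^3)$ literals the \emph{scope} of the test.

The edges of $\cH$ are:
\begin{itemize}
\item the pairs $\{b_{a,p},x_{a,p}^\beta\}$, for $\beta=0,1$;
\item the sets $\{y_{a,j}\}\cup S$, where $S$ lies in the scope of a test for $y_{a,j}$ and fails that test.
\end{itemize}
Hence a set of literals blocks a guard exactly when it contains one of the two corresponding literals. It blocks a selector exactly when it fails one of the tests for that selector.

The rank of $\cH$ is $O(q^3)=O(m^9)$. The numbers of vertices, of tests, and of subsets of a scope are all $2^{m^{O(1)}}$. To decide whether a witness exists, we try all values of $f$ and $g$ at the $O(q^2)$ points involved, and check by linear algebra whether they extend to multilinear polynomials. So $\cH$ can be written down in quasi-polynomial time.

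\begin{lem}\label{lem:local}
Let $\mu(E)\le\eta$, and suppose that $S$ contains a literal at every position outside $E$ in every memory. Then $S$ does not block $y_{a,j}$ if and only if $S$ is $(a,j)$-close to some message.
\end{lem}

\begin{proof}
If $S$ is $(a,j)$-close to $u$, then $(f_u,f_{\varphi(u)})$ is a witness in every test.

Conversely, suppose that every test has a witness. By Lemma \ref{lem:code}(1), for each $z\in\FF^m$ we may choose $\gamma_z\in\Gamma_j$ with $\gamma_z(0)=z$ and $\mu_{\gamma_z}(E)\le\eta$. Let $(f,g)$ and $(f',g')$ be witnesses in two tests that both include $\gamma_z$. We have
\begin{equation}\label{eq:differ}
\{\hat f\neq\hat f'\}\subseteq E\cup\Err_a(S,f)\cup\Err_a(S,f'),
\end{equation}
and the right side has $\mu_{\gamma_z}$-measure at most $\eta+2\varepsilon<1/4$. By Lemma \ref{lem:code}(2), $f(z)=f'(z)$. Likewise $g(z)=g'(z)$. Denote these common values by $f^*(z)$ and $g^*(z)$.

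Let $X\subseteq\FF^m$ have at most $q$ points, let $\gamma\in\Gamma_j$, and let $i$ be an index. Any witness in the test with curves $\{\gamma\}\cup\{\gamma_z:z\in X\}$ and index $i$ agrees with $(f^*,g^*)$ on $X$. We use this three times.

Taking $X$ to be an axis-parallel line shows that $f^*$ and $g^*$ are affine in each variable, hence multilinear. Taking $X=D_i$ shows that $f^*$ restricts to a message $u$ on $\{0,1\}^m$, and that $g^*$ restricts to $\varphi(u)$. Thus $(f^*,g^*)=(f_u,f_{\varphi(u)})$. Finally, taking $X=\gamma(\FF^\times)$ shows that this pair fits $S$ along $\gamma$.
\end{proof}

\subsection{The homology}

For a message $u$ and $a\in\ZZ/3$, say that the pair $(u,a)$ \emph{prescribes} $u$ to memory $a$ and $\varphi(u)$ to memory $a+1$. Let $\mathcal N$ be the simplicial complex whose faces are the sets of pairs that prescribe at most one message to each memory.

\begin{lem}\label{lem:nerve}
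The complex $\mathcal N$ is disconnected if $w\in L$, and contractible if $w\notin L$.
\end{lem}

\begin{proof}
The edges of $\mathcal N$ join $(u,a)$ to $(\varphi(u),a+1)$. Its only larger faces are the triangles $\{(u,a),(\varphi(u),a+1),(\varphi^2(u),a+2)\}$ with $\varphi^3(u)=u$. The pairs whose message eventually reaches $0$ thus form a nonempty union of components. By (\ref{eq:orbits}), this union is proper if $w\in L$. If $w\notin L$, then $\mathcal N$ is the single triangle on the pairs $(0,a)$, with a tree attached at each vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $\Delta=\Ind\cH$, and let $W\subseteq V$ have weight at least $(1-\delta)\wt(V)$. Let $E$ be the set of positions $p$ such that, in some memory, a literal or guard at $p$ is missing from $W$. Then $\mu(E)\le18\delta<\eta$. The number of missing selectors is at most $6\delta|J|<|J|/2$.

Apply Lemma \ref{lem:block}, with $Y$ the set of all guards and selectors. Every edge meets $Y$ exactly once. So $\HH_*(\Delta_W)$ is computed by the complex spanned by the sets $S$ of literals in $W$ that block all guards and selectors in $W$. Write $S=S_0\cup S_1$, where $S_0$ is the part at positions in $E$, and filter this complex by $|S_0|$. The associated graded complex is a direct sum of complexes $C(S_0)$, one for each $S_0$ that blocks the guards of $W$ at positions in $E$. We claim that
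\begin{equation}\label{eq:claim}
\text{the homology of each $C(S_0)$ is a shift of }\tilde H_*(\mathcal N;k).
\end{equation}

Fix $S_0$. To block the remaining guards, $S_1$ must choose a nonempty subset of $\{0,1\}$ for each $(a,p)$ with $p\notin E$. Such a choice is a face of the cube
\[
Q=[0,1]^{(\ZZ/3)\times(P\setminus E)}.
\]
The complex spanned by all of these choices is a tensor product of shifted cellular chain complexes of intervals. Up to a shift and the signs of basis elements, it is therefore the cellular chain complex of $Q$.

Let $A_{u,a}$ be the subcomplex of $Q$ consisting of the faces $S_1$ such that $S_0\cup S_1$ is $(a,j)$-close to $u$ for some $y_{a,j}\in W$. Let $A$ be the union of all the $A_{u,a}$. By Lemma \ref{lem:local}, the faces of $A$ are exactly those that leave some selector of $W$ unblocked. Thus $C(S_0)$ is the shifted chain complex of the pair $(Q,A)$. It remains to find the homotopy type of $A$.

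Suppose that a face lies in two of the subcomplexes $A_{u,a}$, and that these prescribe messages $u'$ and $u''$ to the same memory. By Lemma \ref{lem:code}(1), both error sets have $\mu$-measure at most $\varepsilon$. As in (\ref{eq:differ}), the codewords of $f_{u'}$ and $f_{u''}$ differ on a set of measure less than $1/4$. Parts (1) and (2) of Lemma \ref{lem:code} show that the codewords of distinct multilinear polynomials differ on a set of measure at least $1/4$. So $u'=u''$. Hence a family of the $A_{u,a}$ has empty intersection unless it is indexed by a face of $\mathcal N$.

Now let $\sigma$ be a nonempty face of $\mathcal N$. Choose a vertex $x$ of $Q$ that agrees with the prescribed codeword in every memory to which $\sigma$ prescribes a message. Let $(u,a)\in\sigma$. The errors of $S_0\cup x$ in memories $a$ and $a+1$ lie in $E$. By Lemma \ref{lem:code}(3), the set $S_0\cup x$ is $(a,j)$-close to $u$ for at least half of the $j$. Fewer than half of the $y_{a,j}$ are missing from $W$, so $x\in A_{u,a}$.

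Adding the literals of $x$ to a face creates no new errors in memories $a$ and $a+1$. Therefore, along with any face, $A_{u,a}$ contains the smallest face of $Q$ that includes both that face and $x$. It follows that $\bigcap_{(u,a)\in\sigma}A_{u,a}$ is star-shaped about $x$, and so is contractible.

By the nerve theorem \cite[Theorem 10.6]{Bjorner}, $A$ is homotopy equivalent to $\mathcal N$. Since $Q$ is contractible, this proves (\ref{eq:claim}).

If $w\notin L$, then every $C(S_0)$ is acyclic by Lemma \ref{lem:nerve}, and hence so is $\Delta_W$. Thus $\theta(\cH)<1-\delta$. If $w\in L$, take $W=V$. Then $E=\emptyset$ and the filtration has a single piece, which has nonzero homology because $\mathcal N$ is disconnected. Thus $\theta(\cH)=1$.
\end{proof}

\section{Edge ideals of graphs}\label{sec:graphs}

For graphs we control the induced subcomplexes by a covering bound. Woodroofe \cite[Theorem 2 and its proof]{Woodroofe} showed that if $V(G)$ is partitioned into $r$ cliques and an independent set, then
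\begin{equation}\label{eq:split}
\reg(R/I(G))\le\cochord G\le r.
\end{equation}
We will build graphs for which equality in (\ref{eq:split}) encodes a computation. The encoding of a machine by local rewriting rules is of the kind used by Wrochna \cite{Wrochna}.

\subsection{From rules to graphs}

A \emph{pattern} is an assignment of bits to a nonempty subset of $\{1,\dots,N\}$, called its \emph{window}. A \emph{flip system} on $\{0,1\}^N$ has rules of two kinds. A \emph{kill rule} is a pattern $\pi$, and it kills all strings that extend $\pi$. A \emph{flip rule} is a pattern $\pi$ together with an index $i$ outside its window. It joins each string $x$ extending $\pi$ to the string $x^i$ obtained by changing bit $i$. The flip rules make $\{0,1\}^N$ into a graph, and we call a component \emph{free} if it has no killed string.

To a flip system we associate a graph $G$. Start with $N$ disjoint triangles $T_i=\{0_i,1_i,*_i\}$. Regard each rule as a set $\sigma$ of their vertices: a kill rule is its pattern, and a flip rule is its pattern together with $*_i$. For each rule $\sigma$ add a vertex $z_\sigma$. For each $v\in\sigma$ add a vertex $y_{\sigma,v}$ adjacent to $z_\sigma$ and to $v$.

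Let $r$ be $N$ plus the number of rules. The $T_i$ and the $\{z_\sigma\}$ are $r$ cliques, and the other vertices are independent, so (\ref{eq:split}) applies.

\begin{lem}\label{lem:flip}
Over any field, $\reg(R/I(G))=r$ if and only if the flip system has a free component.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:block} to a set $W$, with $Y$ the set of all $y_{\sigma,v}$. The resulting complex vanishes above degree $r$. Its basis in degree $r$ consists of the sets $F\cup Z\subseteq W$, where $Z$ is the set of all $z_\sigma$, and $F$ is a facet of the join $T$ of the three-point complexes $T_1,\dots,T_N$.

Consider a chain $\sum c_F(F\cup Z)$. Since $Z$ blocks all of $Y$, removing a vertex of $F$ always gives a basis element. Removing $z_\sigma$ gives a basis element if $\sigma\subseteq F$, and for $W=V(G)$ only then. So if the chain is a cycle, then
\begin{equation}\label{eq:cycle}
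\textstyle\sum c_FF\text{ is a cycle of $T$, and $c_F=0$ whenever $F$ contains a rule.}
\end{equation}
For $W=V(G)$ the converse holds. By (\ref{eq:hochster}), the regularity is $r$ exactly when (\ref{eq:cycle}) has a nonzero solution.

By the K\"unneth formula, the top cycles of $T$ are uniquely of the form
\[
\sum_{x\in\{0,1\}^N}(-1)^{|x|}\psi(x)\bigotimes_{i=1}^N\big([x_i]-[*_i]\big),\qquad \psi\colon\{0,1\}^N\to k.
\]
Here $|x|$ is the number of ones in $x$, and $[x_i]$ is the vertex $0_i$ or $1_i$. A facet of $T$ describes a subcube of $\{0,1\}^N$, with its stars marking the free coordinates. Up to sign, its coefficient is the alternating sum of $\psi$ over that subcube.

For a kill rule, (\ref{eq:cycle}) therefore says that $\psi$ vanishes on the strings it kills. For a flip rule, it says that $\psi(x)=\psi(x^i)$ on the pairs it joins. In both cases, the conditions from facets with additional stars follow from these. So the solutions are the functions that are constant on components and vanish outside the free ones.
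\end{proof}

A step of a machine changes several bits at once. Accordingly, a \emph{rewriting system} has kill rules and \emph{rewriting rules} $\rho=(\alpha_\rho,\beta_\rho)$, where $\alpha_\rho$ and $\beta_\rho$ are patterns with the same window. The rule $\rho$ joins two strings that agree outside this window and show $\alpha_\rho$ and $\beta_\rho$ on it.

We convert a rewriting system to a flip system as follows. Add one bit for each rewriting rule $\rho$, and call $\rho$ \emph{active} when this bit is $0$. Two rules \emph{overlap} if their windows meet. The new rules are:
\begin{enumerate}
\item[(a)] flip the bit of $\rho$, if its window shows $\alpha_\rho$ or $\beta_\rho$ and all other rewriting rules overlapping $\rho$ are inactive;
\item[(b)] flip any bit in the window of an active rule;
\item[(c)] kill a string in which two overlapping rules are active;
\item[(d)] apply an old kill rule, if all rewriting rules overlapping it are inactive.
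\end{enumerate}

\begin{lem}\label{lem:rewrite}
This flip system has a free component if and only if the rewriting system has one.
\end{lem}

\begin{proof}
Call a new string \emph{tidy} if its active windows are disjoint. Flips preserve tidiness, and untidy strings are killed. The \emph{shadow} of a tidy string is the old string obtained by writing $\alpha_\rho$ on the window of each active $\rho$. A flip changes the shadow by at most one rewriting.

Identify old strings with new strings having no active rule. By (b) and (a), each tidy string is connected to its shadow, and each rewriting can be carried out by flips. So the tidy components correspond bijectively to the old components. If a tidy string is killed, then it is killed by (d), and its shadow is killed too. Conversely, an old killed string is still killed by (d).
\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}}

The boundary matrices in (\ref{eq:hochster}) have exponential size, and their entries can be computed in polynomial time. Rank over a fixed prime field can be computed in space polylogarithmic in the size of the matrix \cite{Mulmuley}. So the problem lies in $\PSPACE$.

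For hardness, let $L$ be a $\PSPACE$-complete language decidable in linear space, and let $M$ be as in Lemma \ref{lem:machine}. Give each tape cell a block of bits of constant length. The block encodes a work symbol together with a type $\mathsf L$, $\math{\mathsf H}$ or $\mathsf R$, meaning left of the head, under the head, or right of the head. A block of type $\mathsf H$ also encodes a state. We reserve the all-ones block for a dummy letter of type $\#$.

Introduce kill rules for the following:
\begin{itemize}
\item a block that encodes nothing;
\item two adjacent blocks whose types are not $\mathsf{LL}$, $\mathsf{LH}$, $\mathsf{HR}$, $\mathsf{RR}$ or $\#\#$;
\item a first block of type $\mathsf R$ or $\#$, or a last block of type $\mathsf L$;
\item a block of type $\mathsf H$ at which $M$ halts, given the letter of $w$ in that cell.
\end{itemize}
The surviving strings are exactly the non-halting configurations on $w$.

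Each step of $M$ is a rewriting rule on two adjacent blocks, of the form $\mathsf{HR}\to\mathsf{LH}$ or $\mathsf{LH}\to\mathsf{HR}$. Applied in either direction, such a rule takes configurations to configurations. Since $M$ is deterministic, the free components consist precisely of the configurations from which $M$ runs forever.

Convert this system to a flip system, and let $G_w$ be its graph, with $r$ as above. By Lemmas \ref{lem:machine}, \ref{lem:flip} and \ref{lem:rewrite}, the regularity is $r$ exactly when $w\in L$.

Every rule of the flip system contains some vertex $0_i$, except for the one that kills a first block of type $\#$. For each of the other rules $\sigma$, choose one edge $z_\sigma y_{\sigma,0_i}$. Together with the edges $1_i*_i$, these form an induced matching of size $r-1$. The subgraphs consisting of the edges that meet each of our $r$ cliques are split graphs, and they form a co-chordal cover. This proves part (1). By (\ref{eq:bounds}), it also shows that
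\begin{equation}\label{eq:exact}
\reg(R/I(G_w))=\begin{cases}r&\text{if }w\in L,\\ r-1&\text{if }w\notin L.\end{cases}
\end{equation}

Each bit and each rule involves only a bounded stretch of the tape, and each cell is involved in boundedly many of them. Ordering the vertices by cells shows that $G_w$ has bandwidth, and hence maximum degree, bounded in terms of $M$ alone.

For part (2) we use \emph{Lozin's transformation}. Given a vertex $x$ and a partition of its neighbors into sets $Y_1$ and $Y_2$, it replaces $x$ by a path on four vertices, with one end joined to $Y_1$ and the other to $Y_2$. B\i y\i ko\u{g}lu and Civan \cite{BC} proved that this increases regularity by exactly one.

Taking $|Y_1|=2$ repeatedly, we reduce all degrees to at most three. Taking $|Y_1|=1$ replaces an edge by a path with four edges. Doing so once for each edge makes the graph bipartite. Only boundedly many transformations are made at each cell, so the bandwidth remains bounded. The regularity increases by the number of transformations, which is known. \qed

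\subsection{Periodic families}

Call a sequence of graphs $G_n$ \emph{periodic} if $G_n$ is made of $n$ blocks of bounded size placed in a row, with edges only between blocks at bounded distance, and if the blocks and their edges repeat identically apart from two fixed end portions. Paths are the simplest example, and their regularity is $\lfloor (n+1)/3\rfloor$; see \cite{Woodroofe}. In general no formula of that kind exists.

\begin{cor}\label{cor:periodic}
Let $A$ be a set of positive integers such that membership of $n$ can be decided in space $O(n)$. There are integers $a,b$ and a periodic family of bipartite graphs $G_n$ of maximum degree at most three such that, over every field and for all large $n$,
\[
\reg(R/I(G_n))=\begin{cases}an+b+1&\text{if }n\in A,\\ an+b&\text{if }n\notin A.\end{cases}
\]
\end{cor}

\begin{proof}
Apply the preceding construction to $L=\{1^n:n\in A\}$ and $w=1^n$. Away from the ends, all cells carry the same bits and rules, and we may treat them alike when making Lozin's transformations. The family is therefore periodic. Both $r$ and the number of transformations are eventually linear in $n$, so (\ref{eq:exact}) gives the result.
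\end{proof}

This excludes a large class of formulas with no assumption from complexity theory. Call $f(G)$ \emph{monadic} if it is the maximum or minimum of an integer linear combination of $|X_1|,\dots,|X_s|$, over the tuples of vertex sets or edge sets that satisfy a fixed formula of monadic second-order logic. The matching, induced matching, independence and domination numbers are all monadic.

\begin{cor}
Over no field does a monadic invariant agree with $\reg(R/I(G))$ on all bipartite graphs of maximum degree at most three.
\end{cor}

\begin{proof}
Let $G_n$ be given by Corollary \ref{cor:periodic} for the set of primes, and let $f$ be monadic. A tuple of sets in $G_n$ is described block by block by a word of length $n$ over a fixed alphabet. The defining formula translates into a monadic second-order formula on words. So the admissible words form a regular language, by B\"uchi's theorem \cite{Buchi}.

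By Parikh's theorem \cite{Parikh}, the set of pairs consisting of a length and an attained value is semilinear. Hence $\{n:f(G_n)=an+b+1\}$ is definable in Presburger arithmetic, and so is eventually periodic. The set of primes is not.
\end{proof}

\subsection{Questions on approximation}

Regularity is additive over disjoint unions. Taking polynomially many copies of a graph in Theorem \ref{thm:graphs} thus shows that, for each fixed $\varepsilon>0$, it is $\PSPACE$-hard to approximate $\reg(R/I(G))$ within an additive error of $|V(G)|^{1-\varepsilon}$. This falls short of a constant ratio.

\begin{question}
Is there a constant $C>1$ for which it is $\PSPACE$-hard to approximate the regularity of the edge ideal of a graph within the factor $C$?
\end{question}

The reduction in Theorem \ref{thm:main} is quasi-polynomial, chiefly because each test reads polylogarithmically many literals.

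\begin{question}
Does Theorem \ref{thm:main} hold with a polynomial-time reduction? Is there an optimization invariant that approximates the regularity of every square-free monomial ideal within a factor polylogarithmic in the numbers of variables and generators?
\end{question}

\end{document}
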